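\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{Mainthm}{Theorem \ref{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{df}[prop]{Definition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\of}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\w}{\varpi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Zl}{\overline{\mathbb{Z}}_{\ell}}
\newcommand{\Fl}{\overline{\mathbb{F}}_{\ell}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
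\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Test vectors for cuspidal Rankin--Selberg integrals\\ via Schur orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi_1,\pi_2$ be cuspidal complex or $\ell$-adic representations of $\GL_n(F)$, for $F$ a non-archimedean local field. Kurinczuk and Matringe proved that a non-trivial factor $L(X,\pi_1,\pi_2)$ is, up to an explicit constant, the Rankin--Selberg integral of two Paskunas--Stevens Whittaker functions and the characteristic function of $\of_F^n$. We give a short proof of their theorem, including the constant. Each non-zero coefficient of the integral is a Schur orthogonality integral on a type, and the constant is read off from the dimension of that type.
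\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} attach to two generic representations of $\GL_n(F)$ a family of integrals $I(X,W_1,W_2,\Phi)$, and define the $L$-factor of the pair as a generator of the fractional ideal they span. The test vector problem asks for explicit data whose integral is already a generator.

For cuspidal pairs with non-trivial $L$-factor, Kurinczuk and Matringe \cite{KM} solved this problem using the Whittaker functions of Paskunas and Stevens \cite{PS}. They split the integral along the mirabolic subgroup $P_n$ and $\GL_n(\of_F)$, determine the support and volume of each piece, and evaluate the pieces by a convolution identity for Bessel functions. That identity rests on the main theorem of \cite{PS}, which describes the restriction of a type to a subgroup of mirabolic kind. The same method is applied to Asai integrals in \cite{AKMSS}, and Groutides \cite{Gro} has recently used the theorem as an input to produce test vectors from newforms. We know of no other proof.

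The constant in the theorem matters for reduction modulo $\ell$, so we first fix the measure. Let $N_n$ be the upper unitriangular subgroup. Normalise the Haar measures of $\GL_n(F)$ and $N_n$ so that their first congruence subgroups have volume one. We integrate over $N_n\backslash\GL_n(F)$ against $\mu$ times the quotient measure, where $\mu$ is any non-zero scalar. The computation of \cite{KM} is carried out with $\mu=q-1$ (Remark \ref{measure}).

Let $\pi_1,\pi_2$ be cuspidal complex or $\ell$-adic representations, $\ell\neq p$, with $L(X,\pi_1,\pi_2)\neq1$. Then $\pi_2\simeq\chi\pi_1^\vee$ for an unramified character $\chi$. Let $e$ be the ramification index of $\pi_1$, and let $W,W^\vee$ be the Paskunas--Stevens functions of an \emph{adapted} type of $\pi_1$ (Definition \ref{adapted}). Adapted types exist, and those chosen in \cite{KM} are adapted.

\begin{Mainthm}
For an integer $r$, given by \eqref{r} below,
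\[
I(X,W,\chi W^\vee,\1_{\of_F^n})
=\frac{\mu\,q^r(q^{n/e}-1)}{1-(\chi(\w_F)X)^{n/e}}
=\mu\,q^r(q^{n/e}-1)\,L(X,\pi_1,\pi_2).
\]
\end{Mainthm}

With $\mu=q-1$ this is the formula of \cite[Theorem 9.1]{KM}. For the quotient measure itself, the factor $q-1$ printed there should be omitted. This has no effect on the applications.

Here is the proof in outline. Write $\pi_1=\ind_{\bJ}^{\GL_n(F)}\Lambda$ with $\bJ=\coprod_i\w_E^iJ$ and $J$ compact. The integral unfolds to $\bJ$, where $W$ and $W^\vee$ are matrix coefficients of $\Lambda$ and $\Lambda^\vee$. The Schwartz function keeps exactly the cosets with $i\geqslant0$, and by Schur orthogonality each of them contributes
\[
\frac{\mu\,\vol(J)}{\vol(N_n\cap J)\,\dim\Lambda}.
\]
So the integral is a geometric series (Section \ref{Main}). The factor $q^{n/e}-1$ is what is left of the order of a finite general linear group, up to a power of $q$, after dividing by the degree of a cuspidal representation (Section \ref{Types}). The mirabolic subgroup plays no part, and we use no lemma of \cite{KM} and no theorem of \cite{PS}. The inputs are the Bushnell--Kutzko construction, uniqueness of Whittaker models, Green's degree formula and the known value of the $L$-factor.

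The ingredients have their own history. Whittaker functions supported on $N_n\bJ$, and the multiplicity one argument of Section \ref{Whittaker}, go back to Bushnell and Henniart \cite{BH98}. Computing the norm of a Bessel function by orthogonality is classical for finite groups, and $\dim\Lambda/\vol(J)$ is the familiar expression for the formal degree, up to normalisation. Our contribution is the observation that these facts already evaluate the whole integral. In Section \ref{Banal} we recall how the application of \cite{KM} to banal representations follows.

\section{Notations and Haar measures}\label{Haar}

For a finite extension $E/F$ we write $\of_E$, $\p_E$, $\w_E$, $k_E$ and $q_E$ for the ring of integers, its maximal ideal, a uniformiser, the residue field and its cardinality. Representations are smooth and, until Section \ref{Banal}, have coefficients in $R=\mathbb{C}$ or $\Ql$. Cuspidal representations are irreducible. A character of $F^\times$ is viewed as a character of $\GL_n(F)$ through the determinant.

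Put $G=\GL_n(F)$, $K=\GL_n(\of_F)$ and $K^1=1+\Mat_n(\p_F)$. Let $\n$ be the space of strictly upper triangular matrices, $N=N_n=1+\n$, and $\eta=(0,\dots,0,1)$, so that $\eta u=\eta$ for $u\in N$. Let $G^{(k)}$ be the set of $g\in G$ whose determinant has valuation $k$.

The Haar measures $dg$ on $G$ and $du$ on $N$ give volume one to $K^1$ and $N\cap K^1$, and $\vol$ refers to $dg$ or $du$ as appropriate. The quotient measure $d\dot g$ is defined by
\begin{equation}\label{quotient}
\int_G f(g)\,dg=\int_{N\backslash G}\int_N f(ug)\,du\,d\dot g,\qquad f\in\mathcal{C}_c^\infty(G).
\end{equation}
On $G^{(0)}$ and on $N$, the measures $dg$ and $du$ are the images under $x\mapsto1+x$ of additive Haar measures on $\Mat_n(F)$ and $\n$. The index of one $\of_F$-lattice in another is a power of $q$. Hence
\begin{equation}\label{lattice}
\vol(1+\mathfrak a)\in q^{\Z}
\end{equation}
whenever $\mathfrak a$ is an $\of_F$-lattice in $\n$, or an $\of_F$-lattice in $\Mat_n(F)$ with $1+\mathfrak a\subset G^{(0)}$.

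\begin{rem}\label{measure}
In \cite[Sections 4 and 5]{KM}, integrals are evaluated with the Haar measure $|\det p|^{-1}dp\,dz\,dk$, in coordinates $P_n\times F^\times\times(P_n\cap K)\backslash K$. Here $dz$ gives $1+\p_F$ volume one, and $dk$ is the quotient of $dg$ by the right Haar measure $dp$. This measure gives $K$ the volume
\[
dp(P_n\cap K)\cdot dz(\of_F^\times)\cdot dk((P_n\cap K)\backslash K)=(q-1)\vol(K).
\]
So it equals $(q-1)\,dg$, although it is identified there with $dg$. The difference is visible for $n=1$, where $\int_{\of_F\setminus\{0\}}X^{\mathrm{val}(g)}dg=(q-1)/(1-X)$ has one factor $q-1$, and the formula of \cite{KM} has two.
\end{rem}

\section{Rankin--Selberg integrals and $L$-factors}

Let $\psi$ be a non-degenerate character of $N$. For $\pi$ cuspidal, the Gelfand--Kazhdan theorem \cite{GK} says that $\dim\Hom_N(\pi,\psi)=1$. The Whittaker model $W(\pi,\psi)$ is the unique copy of $\pi$ in $\Ind_N^G\psi$.

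Fix $\mu\in R^\times$. For $\pi_1,\pi_2$ cuspidal, $W_1\in W(\pi_1,\psi)$, $W_2\in W(\pi_2,\psi^{-1})$ and $\Phi\in\mathcal{C}_c^\infty(F^n)$, put
\[
I(X,W_1,W_2,\Phi)=\mu\sum_{k\in\Z}X^k\int_{N\backslash G^{(k)}}W_1(g)W_2(g)\Phi(\eta g)\,d\dot g.
\]
These Laurent series span a fractional ideal of $R[X^{\pm1}]$, independent of $\psi$, and $L(X,\pi_1,\pi_2)$ is its generator of the form $1/Q(X)$ with $Q$ a polynomial and $Q(0)=1$ (see \cite{JPSS,KM17}).

By \cite[Proposition 8.1]{JPSS}, $L(X,\pi_1,\pi_2)=\prod_\nu(1-\nu(\w_F)X)^{-1}$, where $\nu$ runs over the unramified characters with $\pi_2\simeq\nu\pi_1^\vee$. By \cite[(6.2.5)]{BK}, an unramified character fixes $\pi_1$ if and only if its order divides $n/e$, with $e$ as in the next section. So the $L$-factor is trivial unless $\pi_2\simeq\chi\pi_1^\vee$ with $\chi$ unramified, and then
\begin{equation}\label{L}
L(X,\pi_1,\pi_2)=\frac{1}{1-(\chi(\w_F)X)^{n/e}}.
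\end{equation}

\section{Simple types and their dimension}\label{Types}

By \cite{BK}, a cuspidal representation $\pi$ of $G$ is isomorphic to $\ind_\bJ^G\Lambda$ for an extended maximal simple type $(\bJ,\Lambda)$, and then $\pi^\vee\simeq\ind_\bJ^G\Lambda^\vee$. We call $(\bJ,\Lambda)$ a \emph{type of $\pi$}; its conjugates are also types of $\pi$. It comes with a field extension $E/F$ inside $\Mat_n(F)$, of ramification index $e$. Put $m=n/[E:F]$, so that $q_E^m=q^{n/e}$. We need the following parts of the construction.

\begin{enumerate}
\item[(T1)] $\bJ=E^\times J$, where $J$ is a compact open subgroup containing $\of_E^\times$ and normalised by $E^\times$. It stabilises each member of a chain $L_i=\w_E^iL_0$, $i\in\Z$, of $\of_E$-lattices of column vectors \cite[\S3.1, \S6.2]{BK}.
\item[(T2)] $J$ is the unit group of an $\of_F$-order $\fJ$ in $\Mat_n(F)$. It has normal subgroups $H^1=1+\fH^1$ and $J^1=1+\fJ^1$, where $\fH^1\subset\fJ^1$ are $\of_F$-lattices with $\fJ^1\fJ^1\subset\fH^1$, and $J/J^1\simeq\GL_m(k_E)$ \cite[(3.1.8)--(3.1.15)]{BK}.
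\item[(T3)] $H^1$ acts in $\Lambda$ through a character $\theta$, and $(g,h)\mapsto\theta(ghg^{-1}h^{-1})$ is a non-degenerate alternating pairing on the abelian group $J^1/H^1$ \cite[(3.4.1), (5.1.1)]{BK}.
\item[(T4)] $\Lambda|_J$ is irreducible and isomorphic to $\kappa\otimes\sigma$, where $\dim\kappa=[J^1:H^1]^{1/2}$ and $\sigma$ is a cuspidal representation of $J/J^1$ \cite[(5.1.1), (5.5.10), \S6.2]{BK}.
\end{enumerate}
In level zero these hold with $E=F$, $\fJ$ a maximal order, $\fH^1=\fJ^1=\w_F\fJ$, and $\theta,\kappa$ trivial. Since $[L_0:L_1]=q^{n/e}$, we have
\begin{equation}\label{cosets}
\bJ=\coprod_{i\in\Z}\w_E^iJ,\qquad \w_E^iJ=J\w_E^i\subset G^{(in/e)},\qquad N\cap\bJ=N\cap J.
\end{equation}

The first lemma serves only to show that $r$ is an integer rather than a half-integer. It is in the spirit of Isaacs' theorem on the degrees of algebra groups \cite{Isaacs}; compare also the formula for the pairing in \cite[1.4]{BH17}.

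\begin{LM}\label{even}
The integer $[J^1:H^1]^{1/2}$ is a power of $q$.
\end{LM}

\begin{proof}
By (T2), $x\mapsto1+x$ identifies the finite $\of_F$-module $V=\fJ^1/\fH^1$ with the group $J^1/H^1$. Write $\langle x,y\rangle$ for the pairing of (T3) on $V$. For $x,y\in\fJ^1$ we have
\[
(1-xy)(1+y)^{-1}(1+x)=(1+x)(1+y)^{-1}(1-yx),
\]
both sides being $(1+x)-(1+x)y(1+y)^{-1}(1+x)$. The elements $1-xy$ and $1-yx$ lie in $H^1$, so applying $\Lambda$ gives
\[
\langle x,y\rangle=\theta(1-yx)\,\theta(1-xy)^{-1}.
\]
Thus $\langle ax,y\rangle=\langle x,ay\rangle$ and $\langle ax,bx\rangle=1$ for $a,b\in\of_F$. Let $M$ be maximal among the totally isotropic $\of_F$-submodules of $V$. If $x\in M^\perp$, these two relations show that $M+\of_Fx$ is totally isotropic, so $x\in M$. Hence $M=M^\perp$ and $|V|^{1/2}=|M|$, which is a power of $q$.
\end{proof}

\begin{prop}\label{constant}
There is an integer $r$ such that
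\[
\frac{\vol(J)}{\vol(N\cap J)\,\dim\Lambda}=q^r(q^{n/e}-1).
\]
\end{prop}

\begin{proof}
A cuspidal representation $\sigma$ of $\GL_m(k_E)$ has dimension $\prod_{i=1}^{m-1}(q_E^i-1)$ by \cite{Green}, so
\[
[J:J^1]=|\GL_m(k_E)|=q_E^{m(m-1)/2}(q_E^m-1)\dim\sigma.
\]
By (T4), the stated equality therefore holds if we define $r$ by
\begin{equation}\label{r}
q^r=\frac{q_E^{m(m-1)/2}\,\vol(J^1)}{[J^1:H^1]^{1/2}\,\vol(N\cap J)}.
\end{equation}
Now $J^1=1+\fJ^1$, and $N\cap J=1+(\n\cap\fJ)$ because $1+x$ is a unit of $\fJ$ for every nilpotent $x\in\fJ$. So $r\in\Z$ by \eqref{lattice} and Lemma \ref{even}.
\end{proof}

\section{Adapted types and their Whittaker functions}\label{Whittaker}

Let $(\bJ,\Lambda)$ be a type of $\pi$ and $\psi$ a non-degenerate character of $N$. As $\bJ$ is open, Mackey's formula and Frobenius reciprocity give
\begin{equation}\label{Mackey}
\prod_{g\in N\backslash G/\bJ}\Hom_{N\cap gJg^{-1}}({}^g\Lambda,\psi)\simeq\Hom_N(\pi,\psi).
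\end{equation}
The right-hand side is a line. So one factor on the left is a line and the others vanish.

\begin{df}\label{adapted}
The triple $(\bJ,\Lambda,\psi)$ is an \emph{adapted type} of $\pi$ if
\begin{enumerate}
\item[(a)] $\Hom_{N\cap J}(\Lambda,\psi)\neq0$;
\item[(b)] for a suitable numbering of the lattice chain, $L_0=\of_F^n$ and $\eta L_{-1}\not\subset\of_F$.
\end{enumerate}
\end{df}

The triple $(\bJ,\Lambda,\psi_t)$ of \cite[Section 7]{KM} is adapted by construction: in the notation used there, (b) reads $L_0=\bigoplus\of_Fw_i$ and $a_n(-1)=-1$. Existence is also easy to see directly.

\begin{LM}
Every cuspidal representation has an adapted type.
\end{LM}

\begin{proof}
Fix $\psi$. By \eqref{Mackey}, some type satisfies (a). Number its chain so that $0$ is the least $i$ with $\eta L_i\subset\of_F$. Then $\eta L_0=\of_F$, since $\eta L_{-e}=\w_F^{-1}\eta L_0$ is not contained in $\of_F$. Write $L_0=b\,\of_F^n$ with $b$ upper triangular. As $\eta b=b_{nn}\eta$, the entry $b_{nn}$ is a unit, so $\eta b^{-1}L_i=\eta L_i$ for all $i$. Since $b$ normalises $N$, conjugating both the type and $\psi$ by $b^{-1}$ gives an adapted type.
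\end{proof}

Fix an adapted type. By (a) and \eqref{Mackey}, the projector onto the $\psi$-eigenspace of $N\cap J$,
\[
\varepsilon=\frac{1}{\vol(N\cap J)}\int_{N\cap J}\psi(u)^{-1}\Lambda(u)\,du,
\]
has rank one. It satisfies $\Lambda(u)\varepsilon=\varepsilon\Lambda(u)=\psi(u)\varepsilon$ for $u\in N\cap J$, so the following definition makes sense.

\begin{df}
For $j\in\bJ$ put $\J(j)=\tr(\varepsilon\Lambda(j))$. The functions $W$ and $W^\vee$ on $G$ vanish outside $N\bJ$, and
\[
W(uj)=\psi(u)\J(j),\qquad W^\vee(uj)=\psi(u)^{-1}\J(j^{-1})\qquad(u\in N,\ j\in\bJ).
\]
\end{df}

These are the functions of \cite[Section 5]{PS} and \cite[Section 8]{KM}. There the average is taken over $(N\cap J)H^1$ against the character $uh\mapsto\psi(u)\theta(h)$, which gives the same operator $\varepsilon$ because $H^1$ acts through $\theta$.

To see that $W\in W(\pi,\psi)$, write $\varepsilon(v)=\lambda(v)v_0$ with $\lambda$ a linear form. Send a vector $v$ of $\Lambda$ to the function $uj\mapsto\psi(u)\lambda(\Lambda(j)v)$, extended by zero. This is a $\bJ$-homomorphism $\Lambda\to\Ind_N^G\psi$ taking $v_0$ to $W$, and it extends to $\pi$ by Frobenius reciprocity. The same construction for $(\Lambda^\vee,\psi^{-1})$, whose projector is the transpose of $\varepsilon$, shows that $W^\vee\in W(\pi^\vee,\psi^{-1})$.

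\section{Test vectors}\label{Main}

Let $\pi_1,\pi_2$ be cuspidal representations of $G$. Let $W,W^\vee$ be attached to any adapted type $(\bJ,\Lambda,\psi)$ of $\pi_1$, and let $r$ be the integer of Proposition \ref{constant}.

\begin{thm}\label{main}
If $L(X,\pi_1,\pi_2)\neq1$, and $\chi$ is an unramified character with $\pi_2\simeq\chi\pi_1^\vee$, then
\[
I(X,W,\chi W^\vee,\1_{\of_F^n})
=\frac{\mu\,q^r(q^{n/e}-1)}{1-(\chi(\w_F)X)^{n/e}}
=\mu\,q^r(q^{n/e}-1)\,L(X,\pi_1,\pi_2).
\]
\end{thm}

The proof rests on one application of Schur's lemma.

\begin{prop}\label{Schur}
For every $x\in\bJ$,
\[
\int_{N\backslash NxJ}W(g)W^\vee(g)\,d\dot g=\frac{\vol(J)}{\vol(N\cap J)\,\dim\Lambda}.
\]
\end{prop}

\begin{proof}
The function $WW^\vee$ is left $N$-invariant, and for $g\in xJ=Jx$ we have $ug\in xJ$ if and only if $u\in J$. So \eqref{quotient}, applied to $WW^\vee\1_{xJ}$, gives
\[
\vol(N\cap J)\int_{N\backslash NxJ}W(g)W^\vee(g)\,d\dot g=\int_{xJ}\J(j)\J(j^{-1})\,dj.
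\]
As $\varepsilon$ is a projector of rank one, $\J(j)\J(j^{-1})=\tr(\varepsilon\Lambda(j)\varepsilon\Lambda(j)^{-1})$. The right-hand side is thus $\tr(\varepsilon T)$, where
\[
T=\int_{xJ}\Lambda(j)\,\varepsilon\,\Lambda(j)^{-1}\,dj.
\]
The operator $T$ commutes with the irreducible representation $\Lambda|_J$ and has trace $\vol(J)$. Hence it is the scalar $\vol(J)/\dim\Lambda$, and this is also the value of $\tr(\varepsilon T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{cosets}, the integrand is supported on the disjoint sets $N\w_E^iJ\subset G^{(in/e)}$, $i\in\Z$. If $g\in N\w_E^iJ$, then $\eta gL_0=\eta L_i$. So by condition (b),
\[
\eta g\in\of_F^n\iff\eta gL_0\subset\of_F\iff\eta L_i\subset\of_F\iff i\geqslant0.
\]
Therefore
\[
I(X,W,\chi W^\vee,\1_{\of_F^n})=\mu\sum_{i\geqslant0}(\chi(\w_F)X)^{in/e}\int_{N\backslash N\w_E^iJ}W(g)W^\vee(g)\,d\dot g.
\]
Each integral equals $q^r(q^{n/e}-1)$ by Propositions \ref{Schur} and \ref{constant}. Summing the series gives the first equality, and \eqref{L} gives the second.
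\end{proof}

\begin{rem}
In level zero, $J=K$, $H^1=J^1=K^1$ and $\vol(N\cap J)=q^{n(n-1)/2}$. Then $r=0$, and the constant is $\mu(q^n-1)$.
\end{rem}

\section{Banal cuspidal $\ell$-modular representations}\label{Banal}

We finish by checking that Theorem \ref{main}, with $\mu=1$, yields \cite[Corollary 10.1]{KM}. The deduction is that of Kurinczuk and Matringe. Write $r_\ell$ for reduction modulo $\ell$. A cuspidal $\Fl$-representation $\tau$ of $G$ is \emph{banal} if $\tau\not\simeq\tau\otimes|\det|$. By \cite[Section 5.2 and Lemme 5.3]{MS}, this holds if and only if $q^{n/e}\neq1$ in $\Fl$, where $e$ is the ramification index of a cuspidal lift of $\tau$.

\begin{cor}
If $\pi_1,\pi_2$ are integral cuspidal $\ell$-adic representations of $G$ whose reductions $\tau_1,\tau_2$ are banal, then $L(X,\tau_1,\tau_2)=r_\ell(L(X,\pi_1,\pi_2))$.
\end{cor}

\begin{proof}
By \cite[Theorem 3.13]{KM17}, the polynomial $L(X,\tau_1,\tau_2)^{-1}$ divides $r_\ell(L(X,\pi_1,\pi_2)^{-1})$. It remains to prove the opposite divisibility when $\pi_2\simeq\chi\pi_1^\vee$ with $\chi$ unramified.

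The central characters of $\pi_1$ and $\pi_2$ are integral, so $\chi$ is integral. Each $j\in\bJ$ has a power in $F^\times\ker\Lambda$, so $\tr\Lambda$ takes values in $\Zl$. The same is true of $\J$, which is obtained from $\tr\Lambda$ by averaging against $\psi^{-1}$ over a pro-$p$ group. Thus $W$ and $\chi W^\vee$ take values in $\Zl$. Their reductions are Whittaker functions of $\tau_1$ and $\tau_2$ \cite[Theorem 2]{Vig}, and reduction commutes with integration for our measures \cite[Remark 2.1]{KM17}. Since $q^r(q^{n/e}-1)\neq0$ in $\Fl$, Theorem \ref{main} shows that $r_\ell(L(X,\pi_1,\pi_2))$ lies in $L(X,\tau_1,\tau_2)\,\Fl[X^{\pm1}]$, as required.
\end{proof}

\end{document}
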